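# One deletion rule for Hamiltonicity in geometric intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marin, Raymond and Watrigant proved that Hamiltonian Cycle and Hamiltonian Path can be solved in time $2^{O(n^{1-1/d})}$ on intersection graphs of similarly sized fat objects in $\mathbb R^d$, even when the objects are not given. We give a short proof. A single vertex-deletion rule reduces the input to an equivalent induced subgraph of bounded degree, and the standard treewidth algorithm does the rest. The same rule gives deterministic algorithms for Long Path and Long Cycle running in time $2^{O((k\log^2k)^{1-1/d})}n^{O(1)}$.

## 1. Introduction

Fix constants $d\ge1$ and $\beta\ge1$. A *fat graph* is the intersection graph of $n$ sets $O_v\subseteq\mathbb R^d$, each containing a ball of radius $1$ and contained in a ball of radius $\beta$. An algorithm is *robust* if it receives only the graph. Constants in $O(\cdot)$ may depend on $d$ and $\beta$, and logarithms are binary.

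**Theorem 1** (Marin, Raymond and Watrigant [11]). *There is a robust deterministic algorithm that finds a Hamiltonian cycle (or path) in a fat graph, or reports that none exists, in time $2^{O(n^{1-1/d})}n^{O(1)}$.*

The polynomial factor matters only when $d=1$.

### Previous work

De Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden [1] obtained this running time when the objects are given. They used the objects to partition the graph into cliques, and asked for a robust algorithm. They also proved a matching lower bound assuming the Exponential Time Hypothesis. Nothing here depends on that hypothesis, and we make no claim of optimality.

To my knowledge, the only previous proof of Theorem 1 is that of [11]. It has five steps:

1. Apply the partition and treewidth theorem of [1].
2. Refine the partition, using trees of separators, into cliques and highly connected parts.
3. Complete the parts to cliques, and select edges between them by a lemma of Ito and Kadoshita [9].
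4. Run the treewidth algorithm on the resulting auxiliary graph.
5. Eliminate the added edges by a theorem of Fomin et al. [5] on spanning linkages in highly connected graphs of small independence number.

The same paper gives a robust randomized algorithm for Long Path with running time $2^{O(k^{1-1/d}\log^2k)}n^{O(1)}$. For unit disk graphs with given disks, Long Path and Long Cycle can be solved in time $2^{O(\sqrt k)}n^{O(1)}$ [7].

### What is new

Our algorithm deletes vertices that pass a local connectivity test, and then runs the treewidth algorithm. It computes no partition and adds no edges. The proof uses none of the results quoted in steps 1, 3 and 5. Sections 2 and 3 contain the whole proof of Theorem 1.

Section 4 is not needed for Theorem 1. It strengthens the second theorem of [11].

**Theorem 2.** *There is a robust deterministic algorithm that finds a path (or cycle) with at least $k$ vertices in a fat graph, or reports that none exists, in time $2^{O((k\log^2k)^{1-1/d})}n^{O(1)}$.*

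This answers the questions in [11] about derandomization and about Long Cycle. They also ask whether the logarithmic factor can be removed; we only reduce it.

### Sources of ideas

Using high connectivity in place of unknown cliques is the idea of [11], and local connectivity is a classical tool for extending cycles [13]. We also use the uncrossing step of [9], the insertion step of Chvátal and Erdős [4], the count behind Buss's vertex cover kernel [3], and grid shifting [8]. Section 4 adapts the ball growing of Marx and Pilipczuk [12] and, like [6], treats cycles longer than $2k$ separately. Each of these arguments is given in full below.

The only imported result is the general treewidth algorithm, which [1] and [11] also use.

**Fact.** *Given a graph with at most $n$ vertices and treewidth $t$, one can find a Hamiltonian cycle (or path), if one exists, deterministically in time $2^{O(t)}n^{O(1)}$. The same holds for a cycle (or path) of maximum weight, for vertex weights in $\{1,\dots,n\}$.*

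One computes a tree decomposition of width $O(t)$ by [10] and runs the rank-based dynamic program of [2]. The weighted form, also used in [7, 11], is needed only in Section 4.

## 2. The deletion rule

This section uses no geometry. For a vertex $v$ of a graph $G$, let $B(v)$ be the subgraph induced by the vertices at distance at most $2$ from $v$. Fix an integer $c\ge2$ and assume:

> **(C)** $V(G)$ has a partition into cliques, called *cells*, such that each $B(v)$ meets at most $c$ cells.

The cells appear only in the analysis. Property (C) passes to induced subgraphs by restricting the cells. It also implies that a cell $Q$ has edges to at most $c-1$ other cells, because $Q$ and all its neighbours lie in $B(v)$ for any $v\in Q$.

Put $K=2c^2$. Call $v$ **flexible** if, for every set $F$ of at most $K$ vertices, any two neighbours of $v$ outside $F$ are joined by a path in $B(v)-F$. The set $F$ may contain $v$. Flexibility can be tested in polynomial time, by computing a minimum vertex cut in $B(v)$ for each pair of non-adjacent neighbours of $v$.

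> **Rule.** Delete a flexible vertex of degree greater than $c$.

We treat paths and cycles together: read *route* as "path" throughout, or as "cycle" throughout. A route is written as a sequence of vertices, read cyclically in the case of a cycle.

**Lemma 3 (removal).** *If a route $C$ with at least four vertices contains a flexible vertex $v$, then some route in $G-v$ contains all the other vertices of $C$.*

*Proof.* A *jump* is a step of $C$ from one cell to another, and its two ends are *portals*. Among all routes with the same vertex set, choose $C$ to have the fewest jumps.

Then $C$ jumps at most once from any cell $Q$ to any other cell $Q'$. Indeed, given two such jumps $ab$ and $a'b'$, the reversal
$$\dots a,\ b\dots a',\ b'\dots\quad\longrightarrow\quad\dots a,\ a'\dots b,\ b'\dots$$
would remove both. So each cell has at most $2(c-1)$ portals, and $B(v)$ has fewer than $K$. This gives the following.

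> $(*)$ Any two distinct neighbours $u,x$ of $v$ are joined in $G-v$ by a path $uPx$, with $P$ possibly empty, such that consecutive vertices of $C$ are still adjacent after the vertices of $P$ are erased from $C$.

To see this, apply flexibility with $F$ consisting of $v$ and the portals in $B(v)$ other than $u$ and $x$. We get a path $uPx$ in $G-v$ with no portal in $P$. Two vertices that become consecutive when $P$ is erased were joined by a stretch of $C$ without jumps. They therefore share a cell and are adjacent.

If $C$ is a path with $v$ as an end, drop $v$. Otherwise let $u$ and $x$ be the vertices before and after $v$ on $C$. Take $P$ from $(*)$, erase its vertices from $C$, and replace $uvx$ by $uPx$. ∎

**Lemma 4 (insertion).** *If $v$ is not on a route $C$ and has more than $c$ neighbours on $C$, then some route has vertex set $V(C)\cup\{v\}$. It can be found in polynomial time without knowing the cells.*

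*Proof.* If $C$ is a path ending at a neighbour of $v$, append $v$. Otherwise each neighbour $a$ of $v$ on $C$ has a successor $a^+$, which lies in $B(v)$. Two of these successors share a cell, so by trying all pairs we find two adjacent ones, $a^+$ and $b^+$. Now reroute:
$$\dots a,\ a^+\dots b,\ b^+\dots\quad\longrightarrow\quad\dots a,\ v,\ b\dots a^+,\ b^+\dots\qquad∎$$

**Lemma 5 (counting).** *Each cell $Q$ has at most $(c-1)K^2$ vertices that are not flexible.*

*Proof.* Suppose $v\in Q$ is not flexible. For some set $F_v$ of at most $K$ vertices, two neighbours of $v$ lie in different components of $B(v)-F_v$. The clique $Q$ meets at most one component. So one of the two neighbours, call it $u_v$, has no path to $Q$ in $B(v)-F_v$. Hence $u_v$ lies in a cell $Q'\ne Q$, and:

1. $u_v$ has at most $K$ neighbours in $Q$, since they all lie in $F_v$.
2. $F_v$ contains an end of every edge $ab$ with $a\in Q'$ and $b\in Q$. Otherwise $u_vab$, or $u_vb$ if $a=u_v$, would be a path to $Q$ in $B(v)-F_v$.

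Now fix $Q'$, and consider the edges $vu_v$ for all non-flexible $v\in Q$ with $u_v\in Q'$. A vertex of $Q$ lies on at most one of these edges. By (1), a vertex of $Q'$ lies on at most $K$ of them. By (2), any one of the corresponding sets $F_v$ meets all of them. So there are at most $K^2$ such edges. There are at most $c-1$ choices of $Q'$. ∎

**Proposition 6.** *Given a graph $G$ satisfying (C), but not its cells, one can compute in polynomial time an induced subgraph $H$ with at most $4c^5$ vertices in each cell, such that $H$ has a Hamiltonian route if and only if $G$ does. A Hamiltonian route of $H$ can be turned into one of $G$ in polynomial time.*

*Proof.* Apply the Rule to the current graph for as long as possible. By Lemmas 3 and 4, each deletion preserves the answer. (The degree condition ensures that there are at least four vertices.) Lemma 4 also puts the deleted vertices back into a Hamiltonian route, in reverse order.

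A cell with more than $cK^2=4c^5$ vertices contains a flexible vertex by Lemma 5, and this vertex has degree greater than $c$. So no such cell remains. ∎

## 3. Proof of Theorem 1

Let $G$ be a fat graph. For the analysis, fix a representation, and let $z_v$ be the centre of a unit ball inside $O_v$. Each object has diameter at most $2\beta$, so $\|z_u-z_v\|\le4\beta$ for every edge $uv$.

Tile $\mathbb R^d$ by half-open cubes of side $1/d$, and group the vertices by the cube containing $z_v$. Each group is a clique, since a cube has diameter at most $1$. All vertices of $B(v)$ have their centres within distance $8\beta$ of $z_v$. Thus (C) holds with $c=\lceil16\beta d+2\rceil^d$.

Let $H$ be any induced subgraph of $G$ with at most $4c^5$ vertices in each cell. Give each vertex of $H$ the *position* $\lfloor z_v/(4\beta)\rfloor\in\mathbb Z^d$, rounding coordinatewise. A cube of side $4\beta$ meets at most $c$ of the small cubes, so:

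> **(P)** Positions of adjacent vertices differ by at most $1$ in each coordinate, and each position holds at most $4c^6=O(1)$ vertices of $H$.

**Lemma 7.** *(a) If the positions of $A\subseteq V(H)$ lie in a box with at most $r$ lattice points per side, then $H[A]$ has treewidth $O(r^{d-1})$.*

*(b) $H$ has treewidth $O(n^{1-1/d})$.*

*Proof.* (a) Slice $A$ by the first coordinate. By (P), each slice has $O(r^{d-1})$ vertices, and the unions of two consecutive slices form a path decomposition.

(b) Let $r=\lceil n^{1/d}\rceil$. For each coordinate, choose a residue modulo $r$ that at most $n/r$ vertices take in that coordinate. Let $S$ consist of all these vertices, so that $|S|\le dn/r$.

By (P), a path in $H-S$ cannot step over a chosen residue. Hence (a) applies to every component of $H-S$. Adding $S$ to all bags gives width $O(n/r+r^{d-1})=O(n^{1-1/d})$. ∎

The algorithm computes $H$ by Proposition 6, applies the Fact to $H$, and lifts any Hamiltonian route it finds to $G$. It uses only the graph and the constant $c$. By Lemma 7(b), it runs in time $2^{O(n^{1-1/d})}n^{O(1)}$. This proves Theorem 1. ∎

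## 4. Long paths and cycles

We now prove Theorem 2, and may assume $3\le k\le n$. Vertex weights will record the deleted vertices.

**Lemma 8.** *Let $G$ satisfy (C) and have positive vertex weights. Let $v$ and $v'$ be adjacent flexible vertices, with $v$ of degree greater than $c$. Form $G'$ by deleting $v$ and adding its weight to that of $v'$. Then $G$ has a route of weight at least $k$ if and only if $G'$ does.*

*Proof.* We first note an extension property.

> $(\dagger)$ If a route $C$ in $G$ contains a flexible vertex $y$ and misses a neighbour $x$ of $y$, then some route contains $V(C)\cup\{x\}$.

This is trivial for a one-vertex path. Otherwise reorder $C$ so that $(*)$ holds at $y$; the proof of $(*)$ did not use the size of $C$. Reversing $C$ if necessary, let $u$ be the vertex before $y$. Take the path $uPx$ from $(*)$, erase $P$ from $C$, and replace $uy$ by $uPxy$. This proves $(\dagger)$.

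A route of $G'$ that misses $v'$ has the same weight in $G$. If it contains $v'$, then $(\dagger)$ gives a route of $G$ containing all its vertices and $v$, so no weight is lost.

Conversely, take a route of maximum weight in $G$. If it misses $v$, it is a route of $G'$ of at least the same weight. If it contains $v$, then by $(\dagger)$ and maximality it contains all neighbours of $v$. So it contains $v'$ and has at least four vertices. Lemma 3 then gives a route of $G'$ of at least the same weight. ∎

Start with a fat graph $G$ with unit weights, and apply Lemma 8 for as long as possible. By Lemma 5, a cell with more than $4c^5$ vertices contains a suitable pair $v,v'$. So the final graph $H$ satisfies (P) and Lemma 7. It remains to decide whether $H$ has a route of weight at least $k$. Distances below are measured in $H$.

**Lemma 9.** *For every integer $r$ with $1\le r\le k$, one can list $n\cdot k^{O(k/r)}$ induced subgraphs of $H$, in time $k^{O(k/r)}n^{O(1)}$, such that:*

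- *each has treewidth $O(k/r+(r\log k)^{d-1})$;*
- *every route of $H$ with at most $2k$ vertices lies in one of them.*

*Proof.* Put $R=r(\lceil\log k\rceil+3)$. Consider vertices $v_1,\dots,v_m$ and positive integer radii $\rho_1,\dots,\rho_m\le R$. Let $W_i$ be the set of vertices $x$ with $\operatorname{dist}(v_j,x)>\rho_j$ for all $j<i$, and define
$$A_i=\{x\in W_i:\operatorname{dist}(v_i,x)<\rho_i\},\qquad S_i=\{x\in W_i:\operatorname{dist}(v_i,x)=\rho_i\}.$$
These $2m$ sets are disjoint, and no edge joins two different sets $A_i$. By (P) and Lemma 7(a), each $H[A_i]$ has treewidth $O(R^{d-1})$. So for any vertex set $Y$, the graph
$$H[Y\cup A_1\cup\dots\cup A_m]$$
has treewidth at most $|Y|+O(R^{d-1})$.

List these graphs for all choices in which $m\le\lceil2k/r\rceil$, $|Y|\le2k/r$, and all the $v_i$ and all vertices of $Y$ are within distance $2k$ of $v_1$. By (P), only $O(k^d)$ vertices are that close to $v_1$. The list therefore has the stated length.

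Now let $X$ be the vertex set of a route, with $|X|\le2k$. Let $v_1,\dots,v_m$ be the vertices numbered $1,r+1,2r+1,\dots$ along it. We choose the radii in order, with $r\le\rho_i\le R$, so that
$$|X\cap S_i|\le|X\cap A_i|/r.\tag{1}$$
To see that this is possible, let $a(\rho)$ be the value of $|X\cap A_i|$ when $\rho_i=\rho$. If (1) fails for $\rho$, then $a(\rho+1)>(1+1/r)\,a(\rho)$. If it failed for every $\rho\in\{r,\dots,R\}$, we would have $a(r+1)\ge1$ and hence
$$a(R+1)\ge(1+1/r)^{R-r}\ge2^{\lceil\log k\rceil+2}>|X|,$$
which is impossible.

All radii are at least $r$, so the sets $A_i$ and $S_i$ together cover $X$. By (1), the set $Y=X\cap\bigcup_iS_i$ has at most $2k/r$ vertices. This choice is on the list and contains the route. ∎

**Proof of Theorem 2.** Run two tests on $H$, and answer yes if either succeeds.

1. Apply the Fact to each graph listed by Lemma 9, looking for a route of weight at least $k$.
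2. (For cycles only.) For each pair $s,t$ at distance exactly $k$, take one shortest $s$–$t$ path. Test whether $s$ and $t$ remain connected after its inner vertices are removed.

Success in the second test gives a cycle with at least $2k$ vertices. All weights are at least $1$, so a yes answer is always correct.

Conversely, let $C$ be a route of weight at least $k$ with the fewest vertices. If $|C|\le2k$, the first test succeeds. This always happens for paths, since any $k$ consecutive vertices have weight at least $k$.

So let $C$ be a cycle with $|C|>2k$. Then distances along $C$ equal distances in $H$. Otherwise some path with both ends on $C$, and no inner vertex on $C$, would be shorter than both arcs between its ends. With the longer arc, it would form a cycle with more than $k$ and fewer than $|C|$ vertices, contradicting the choice of $C$.

Take $s$ and $t$ at distance $k$ on $C$. Every inner vertex $x$ of the longer $s$–$t$ arc satisfies $\operatorname{dist}(s,x)+\operatorname{dist}(x,t)>k$. Hence every shortest $s$–$t$ path avoids these vertices, and the second test succeeds.

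The total running time is
$$2^{O((k/r)\log k+(r\log k)^{d-1})}\,n^{O(1)}.$$
For $d=1$, taking $r=k$ makes this polynomial. For $d\ge2$, take $r=\lceil(k\log^2k)^{1/d}/\log k\rceil$. Both terms of the exponent are then $O((k\log^2k)^{1-1/d})$.

To find a route in $G$, use this decision algorithm to delete vertices for as long as the answer stays yes. In the remaining graph, every route with at least $k$ vertices is Hamiltonian. By the argument above, that graph is a chordless cycle or has at most $2k$ vertices. In the first case we output it. In the second, Theorem 1 finds the route within the time bound. ∎

## References

1. M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, T. C. van der Zanden. A framework for ETH-tight algorithms and lower bounds in geometric intersection graphs. STOC 2018. arXiv:1803.10633.
2. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation* 243 (2015), 86–111.
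3. J. F. Buss, J. Goldsmith. Nondeterminism within P. *SIAM Journal on Computing* 22 (1993), 560–572.
4. V. Chvátal, P. Erdős. A note on Hamiltonian circuits. *Discrete Mathematics* 2 (1972), 111–113.
5. F. V. Fomin, P. A. Golovach, N. Jedličková, J. Kratochvíl, D. Sagunov, K. Simonov. Path cover, Hamiltonicity, and independence number: an FPT perspective. arXiv:2403.05943.
6. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh, M. Zehavi. Finding, hitting and packing cycles in subexponential time on unit disk graphs. *Discrete & Computational Geometry* 62 (2019), 879–911.
7. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh, M. Zehavi. ETH-tight algorithms for Long Path and Cycle on unit disk graphs. SoCG 2020. arXiv:2003.00938.
8. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM* 32 (1985), 130–136.
9. H. Ito, M. Kadoshita. Tractability and intractability of problems on unit disk graphs parameterized by domain area. ISORA 2010.
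10. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
11. M. Marin, J.-F. Raymond, R. Watrigant. Robust algorithms for path and cycle problems in geometric intersection graphs. SoCG 2026, LIPIcs 367, article 77. arXiv:2512.03843.
12. D. Marx, M. Pilipczuk. Subexponential parameterized algorithms for graphs of polynomial growth. ESA 2017. arXiv:1610.07778.
13. D. J. Oberly, D. P. Sumner. Every connected, locally connected nontrivial graph with no induced claw is Hamiltonian. *Journal of Graph Theory* 3 (1979), 351–356.
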